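\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\QM}{\operatorname{QM}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sK}{\mathsf{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
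\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Special Valuations on Smoothable del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all special valuations on a smooth del Pezzo surface, without fixing a complement. Besides the log canonical places of nodal anti-canonical curves found by Peng, there are exactly eight types, all in degree at most four. More generally, on a $\QQ$-Gorenstein smoothable klt del Pezzo surface every special valuation computes the log canonical threshold of an anti-canonical curve. If it is not a log canonical place of a $1$-complement, then the induced degeneration is of one of nineteen explicit types. We also describe the special locus in the dual complex of an arbitrary $\QQ$-complement of a klt del Pezzo surface.
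\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{del Pezzo surface} in this paper is a complex projective klt surface $X$ with $-K_X$ ample, and its degree is $d=K_X^2$. We call it \emph{smoothable} if it has a $\QQ$-Gorenstein smoothing. A non-trivial quasi-monomial valuation $v$ over $X$ is \emph{special} if the graded ring in
\[
X_v=\Proj\bigoplus_{m\in r\NN}\gr_v^\bullet H^0(X,-mK_X)\qquad (rK_X\text{ Cartier})
\]
is finitely generated and $X_v$ is again a del Pezzo surface. Special divisorial valuations correspond to the special test configurations of K-stability, and those of higher rank give the degenerations studied in \cite{LXZ22}. We consider valuations up to scaling.

Each special valuation is an lc place of some \emph{$\QQ$-complement}, that is, of an effective $\Delta\sim_\QQ-K_X$ with $(X,\Delta)$ lc. Let $\DD^{KV}(X,\Delta)$ be the set of special valuations in the dual complex $\DD(X,\Delta)$. Following the local questions of Liu and Xu \cite{LX24}, Peng \cite[Question 1.1]{Pen25} asked for this set, its topology, and the surfaces $X_v$.

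The main theorem of that paper \cite[Theorem 1.3]{Pen25} determines the set when $X$ is smooth and $\Delta=C\in|-K_X|$ is a nodal curve. The set is unchanged by contracting $(-1)$-curves in $C$, so one may assume that the $k$ components of $C$ are nef. The answer, which we call \emph{Peng's list}, is then as follows.
\begin{itemize}
\item If $k=1$, one gets the monomial valuations at the node with weights $(1,t)$ such that $(1+t)^2<dt$.
\item If $k=2$, one gets nothing for $d=4$. For $d\geq5$ one gets every lc place, except for a component $C_i$ with $(C-C_i)^2=0$.
\item If $k\geq3$, one gets every lc place.
\end{itemize}
In particular $\DD^{KV}(X,C)$ is connected. The list says nothing about the lc places of other $\QQ$-complements.

\begin{question}\label{q}
What are all the special valuations over a del Pezzo surface, if no complement is prescribed?
\end{question}

We answer this for all smoothable del Pezzo surfaces. A \emph{$1$-complement} is a curve $C\in|-K_X|$ with $(X,C)$ lc. We call a special valuation \emph{sporadic} if it is not an lc place of any $1$-complement. Lines and conics are smooth rational curves of anti-canonical degree $1$ and $2$.

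\begin{theorem}\label{main:smooth}
Let $X$ be a smooth del Pezzo surface of degree $d$. A valuation $v$ over $X$ is special if and only if one of the following mutually exclusive conditions holds.
\begin{itemize}
\item[(a)] $v$ belongs to Peng's list for some nodal curve $C\in|-K_X|$.
\item[(b)] $v=\ord_E$, where $E$ is the exceptional divisor of the weighted blow-up computing $\lct(X,C)$ for a curve $C\in|-K_X|$ as in Table~\ref{tab:smooth}.
\end{itemize}
In case (b), $X_v$ is the surface of degree $d$ in Table~\ref{tab:all} whose only singular point is the one given in Table~\ref{tab:smooth}.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{l|c|c|c}
$C$ & weights & $d$ & singularity of $X_v$\\ \hline
irreducible with a cusp & $(2,3)$ & $4,3,2,1$ & $\sD_5,\sE_6,\sE_7,\sE_8$\\
two tangent curves, each a line or conic & $(1,2)$ & $4,3,2$ & $\sD_4,\sD_5,\sE_6$\\
three concurrent lines & $(1,1)$ & $3$ & $\sD_4$
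\end{tabular}
\medskip
\caption{The eight sporadic types on smooth surfaces.}\label{tab:smooth}
\end{table}

\begin{corollary}\label{cor}
Let $X$ be a smooth del Pezzo surface of degree $d$. If $d\geq5$, then Peng's list contains every special valuation. If $d\leq3$, then it contains none, and the special valuations are in bijection with the members of $|-K_X|$ which are not lc.
\end{corollary}

For the singular case, write $A(v)=A_X(v)$ for the log discrepancy, and put
\[
T(v)=\sup\{v(D):0\leq D\sim_\QQ-K_X\}.
\]
A divisor $E$ over $X$ is \emph{of plt type} if $(Y,E)$ is plt, where $Y\to X$ extracts only $E$. We take $Y=X$ when $E\subset X$.

\begin{theorem}\label{main:T}
Let $X$ be a smoothable del Pezzo surface. A valuation $v$ over $X$ is special if and only if there is a curve $C\in|-K_X|$ such that one of the following holds.
\begin{itemize}
\item[(a)] $(X,C)$ is lc, $v$ is an lc place of it, and $A(v)<T(v)$.
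\item[(b)] $(X,C)$ is not lc, and $v=\ord_E$ for a divisor $E$ of plt type which computes $\lct(X,C)$.
\end{itemize}
If $v$ is sporadic, then $v=\ord_E$ is divisorial, $X_v$ appears in Table~\ref{tab:all}, and $\{A(E),\,T(E)-A(E)\}=\{1,\tau\}$. Every entry of the table occurs.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{c|l}
$d$ & singularities of $X_v$, with $\tau$ in parentheses\\ \hline
$4$ & $\sD_4\ (3)$,\quad $\sD_5\ (5)$\\
$3$ & $\sD_4\ (2)$,\quad $\sD_5\ (3)$,\quad $\sE_6\ (5)$\\
$2$ & $\sD_4+3\sA_1\ (1)$,\quad $\sD_5+\sA_1\ (2)$,\quad $\sD_6+\sA_1\ (3)$,\quad $\sE_6\ (3)$,\quad $\sE_7\ (5)$\\
$1$ & $2\sD_4\ (1)$,\quad $\sE_6+\sA_2\ (2)$,\quad $\sE_7+\sA_1\ (3)$,\quad $\sE_8\ (5)$\\
$1$ & $2\sD_4+\sK_1\ (1)$,\quad $\sD_5+\sA_3+\sK_1\ (1)$,\quad $\sD_6+2\sA_1+\sK_1\ (1)$\\
$1$ & $\sD_7+\sK_1\ (3/2)$,\quad $\sD_8+\sK_1\ (2)$
\end{tabular}
\medskip
\caption{The nineteen sporadic degenerations. Here $\sK_1=\frac14(1,1)$. The entry $2\sD_4$ is a one-parameter family, and each other entry is a single surface with a $\GG_m$-action.}\label{tab:all}
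\end{table}

Thus every special valuation on a smoothable del Pezzo surface computes the log canonical threshold of an anti-canonical curve, although these surfaces have unbounded Cartier index. This is false without smoothability (Example~\ref{ex:sharp}).

The non-sporadic degenerations form infinitely many types. We do not tabulate them, but for smooth $X$ they are determined by the following condition, which can be read from the combinatorial data of Section~\ref{sec:Gm}. The \emph{weight} of a fixed point is the weight of $-K_S$ there, with the sign convention \eqref{eq:weights}.

\begin{theorem}\label{main:fibers}
Let $S$ be a del Pezzo surface with a faithful $\GG_m$-action. Then $S$ is equivariantly isomorphic to $X_E$, for a special divisor $E$ over a smooth del Pezzo surface $X$, if and only if every singular point of $S$ is a T-singularity of positive weight.
\end{theorem}

The last theorem extends Peng's description to every del Pezzo surface and every $\QQ$-complement. It also makes the inequality in Theorem~\ref{main:T}(a) explicit. The angle $\theta(v)$, defined in Section~\ref{sec:proofdual}, is computed from the self-intersection numbers of the boundary.

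\begin{theorem}\label{main:dual}
Let $\Delta$ be a $\QQ$-complement of a del Pezzo surface $X$. Suppose that $\DD(X,\Delta)$ has dimension one, so that it is a circle or a closed interval.
\begin{itemize}
\item[(a)] If it is a circle, then for $v\in\DD(X,\Delta)$,
\[
v\text{ is special}\iff A(v)<T(v)\iff\theta(v)>\pi.
\]
The set $\DD^{KV}(X,\Delta)$ is empty, an open interval, or the whole circle.
\item[(b)] If it is an interval, then either all its points are special, or no interior point is special.
\end{itemize}
\end{theorem}

Connectedness fails in (b). On every smooth quartic del Pezzo surface there is a complement for which exactly the two endpoints are special (Example~\ref{ex:quartic}).

\begin{remark}
We compare these results with earlier work. Liu \cite{Liu26} proved that the special locus of an affine log Calabi--Yau variety does not depend on the compactification; there the boundary is fixed. Moraga and Z\'u\~niga \cite{MZ26}, who also use special degenerations of singular del Pezzo surfaces, proved that a smoothable del Pezzo surface has a toric degeneration unless it is Gorenstein, or has degree one and a single non-Gorenstein point, of type $\sK_1$. That is an existence theorem, whereas Question~\ref{q} asks for all special degenerations. For smooth surfaces of degree at most three, Cheltsov, Park and Won \cite{CPW16} showed that the support of a non-lc anti-canonical $\QQ$-divisor contains that of a non-lc anti-canonical curve. This is the closest precursor of the second half of Corollary~\ref{cor}. One-dimensional dual complexes over a klt singularity are treated in \cite{LX24}.

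The individual surfaces in Table~\ref{tab:all} are not new, since they have index at most two; see \cite{AN06,HP10,CP21}. What we prove is that the list is complete, with no assumption on the index or the Picard rank.
\end{remark}

\subsection*{Sketch of the proof}
For a special divisor $E$, the surface $X_E$ has a rational quotient map to $\PP^1$. We show that $E$ is sporadic exactly when this map has three multiple fibers (Proposition~\ref{prop:dichotomy}). This is a global form of the familiar division of surface complements into types $\sA$, $\sD$ and $\sE$ \cite{Pro01}.

The main step is Proposition~\ref{prop:key}. We cut $X_E$ in two at weight zero, as in a symplectic cut \cite{Ler95}. Let $\chi$ be the orbifold Euler characteristic of the base. By concavity, one half has volume at most $\chi$. If the singularities are T-singularities, that volume is also an integer multiple of $\chi$. Equality follows, and it forces this half to be the cone of a Du Val point of type $\sD$ or $\sE$. The other half can then be enumerated by hand.

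Theorem~\ref{main:dual} is proved by extending the numerical criteria of \cite[Section 3.1]{Pen25} and using the affine structure of \cite{GHK15}.

\section{Preliminaries}

This section collects the facts we need about special valuations, T-singularities and $\GG_m$-surfaces. We write $\QM(X,\Delta)$ for the set of lc places of an lc pair.

\subsection{Special valuations}

\begin{theorem}[{\cite[Section 4]{LXZ22}, \cite{XZ25}, \cite[Chapter 5]{Xu25}, \cite[Theorem 4.12]{Xu21}}]\label{thm:known}
Let $X$ be a del Pezzo surface.
\begin{itemize}
\item[(a)] A non-trivial valuation $v$ is special if and only if $v\in\QM(Y,\Gamma)$ for some projective birational morphism $Y\to X$ and some qdlt (for example, dlt) pair $(Y,\Gamma)$ with $-(K_Y+\Gamma)$ ample.
\item[(b)] A divisor $E$ is special if and only if it is the unique lc place of an lc pair $(X,tD)$, where $0\leq D\sim_\QQ-K_X$ and $0<t<1$.
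\item[(c)] Suppose that $v$ is special of rational rank two, and monomial in local coordinates at a smooth point of a model of $X$. Then $X_w\cong X_v$ for all monomial valuations $w$ with weights close to those of $v$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:basic}
A special valuation satisfies $A(v)<T(v)$. A special divisor is of plt type, and is the unique lc place of some $\QQ$-complement.
\end{lemma}

\begin{proof}
Take $(Y,\Gamma)$ as in (a), and an effective $H\sim_\QQ-(K_Y+\Gamma)$ containing the center of $v$. The push-forward $D\sim_\QQ-K_X$ of $\Gamma+H$ satisfies $A(v)-v(D)=-v(H)<0$. For a divisor, the crepant pull-back of the pair in (b) to the extraction of $E$ is plt. Adding a general effective divisor to $tD$ gives the complement.
\end{proof}

Let $E$ be special, and let $\mathcal X\to\AA^1$ be its test configuration, with central fiber $S=X_E$. The $\GG_m$-action on $S$ is faithful. It acts canonically on the spaces $H^0(S,-mK_S)$, and we fix signs so that the coordinate of $\AA^1$ has weight $-1$. For all $m\geq0$, the weight spaces are then
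\begin{equation}\label{eq:weights}
H^0(S,-mK_S)_j=\gr_E^{\,j+mA(E)}H^0(X,-mK_X).
\end{equation}
Indeed, $\OO_{\mathcal X}(-mK_{\mathcal X/\AA^1})$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}, so it restricts to $\OO_S(-mK_S)$. Sections lift by Kawamata--Viehweg vanishing. Finally, the constant extension of $s\in H^0(X,-mK_X)$ has order $\ord_E(s)-mA(E)$ along $S$ \cite[Section 4]{BHJ17}.

\subsection{T-singularities}\label{sec:T}
We use the following facts from \cite[Section 3]{KSB88} and \cite[Sections 2 and 3]{HP10}. A \emph{T-singularity} is a quotient singularity with a $\QQ$-Gorenstein smoothing; we include smooth points.
\begin{itemize}
\item[(T1)] A T-singularity is Du Val or of type $\frac1{en^2}(1,enc-1)$ with $\gcd(c,n)=1$. In toric terms, the segment joining the primitive generators of the cone has lattice distance $n$ from the origin and lattice length $en$. In particular, $\frac1m(1,1)$ is a T-singularity only for $m=1,2,4$.
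\item[(T2)] The discrepancy divisor on the minimal resolution of a T-singularity has integral self-intersection, equal to the Milnor number minus the number of exceptional curves.
\item[(T3)] A del Pezzo surface $S$ is smoothable if and only if it has T-singularities. In that case $h^0(-K_S)=K_S^2+1\geq2$. Its $\QQ$-Gorenstein deformation space is smooth, and maps smoothly onto the product of those of its singular points.
\end{itemize}
For divisible $r$, the $\QQ$-Gorenstein families of del Pezzo surfaces of degree $d$ embedded by $|-rK|$ are parametrized by a scheme $\mathcal H$ of finite type \cite{Kol23}. The point $[X_E]$ lies in the closure of the orbit of $[X]$. Hence $X_E$ is smoothable whenever $X$ is.

\subsection{Del Pezzo surfaces with a $\GG_m$-action}\label{sec:Gm}
We recall the standard description of these surfaces; see \cite[Section 5.4]{ADHL15}. The functions $\psi_z$ below form the divisorial polytope of Ilten and S\"u\ss\ \cite{IS17}.

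Let $S$ be a del Pezzo surface with a faithful $\GG_m$-action. Then $\CC(S)=\CC(\PP^1)(u)$, where $u$ has weight one. Let $E_-$ and $E_+$ be the invariant divisors over $S$ with $\ord_{E_\mp}(gu^j)=\pm j$ for $g\in\CC(\PP^1)^\times$. Put $a_\pm=A_S(E_\pm)$, and let $\hat S\to S$ extract those of $E_\pm$ which do not lie on $S$.

There is a morphism $\hat S\to\PP^1$ with disjoint sections $E_\pm$. The fiber over $z$ is a chain $F_1,\dots,F_s$ running from $E_-$ to $E_+$. Over an analytic neighborhood of $z$, the surface $\hat S$ is toric, with primitive rays
\[
(0,1),\ (l_1,k_1),\ \dots,\ (l_s,k_s),\ (0,-1),\qquad l_i>0,\quad \frac{k_1}{l_1}>\dots>\frac{k_s}{l_s}.
\]
Here $\ord_{F_i}(gu^j)=l_i\ord_z(g)+k_ij$. Almost all fibers have the single ray $(1,0)$. Replacing $u$ by $gu$ replaces $k_i$ by $k_i+l_i\ord_z(g)$. These data determine $\hat S$, and any such data occur. Intersecting with $\ddiv(u)$ gives
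\begin{equation}\label{eq:selfint}
E_-^2=-\sum_z k_1/l_1,\qquad E_+^2=\sum_z k_s/l_s.
\end{equation}
We call the points $F_i\cap F_{i+1}$ \emph{corners}. The weight of a fixed point of $S$ is $\frac1m$ times the weight of a semi-invariant local generator of $-mK_S$. For $\lambda\in[-a_-,a_+]$, put
\[
\psi_z(\lambda)=\min_i\frac{k_i\lambda+1}{l_i},\qquad h(\lambda)=2+\sum_z(\psi_z(\lambda)-1).
\]

\begin{lemma}\label{lem:Gm}
\begin{itemize}
\item[(a)] Let $m\geq1$ and $m\lambda\in\ZZ$. Then $H^0(S,-mK_S)_{m\lambda}$ vanishes unless $\lambda\in[-a_-,a_+]$. In that range it equals
\[
H^0\Big(\PP^1,\Big\lfloor m\Big(-K_{\PP^1}+\sum_z(\psi_z(\lambda)-1)z\Big)\Big\rfloor\Big).
\]
\item[(b)] Each $F_i$ attains the minimum defining $\psi_z$ on an interval of positive length. The weights of the corners are the break points of $\psi_z$, and lie in $(-a_-,a_+)$.
\item[(c)] The function $h$ is concave and positive on $(-a_-,a_+)$, and $K_S^2=2\int h$. Moreover $h(\pm a_\pm)=0$ if and only if $E_\pm$ is exceptional over $S$.
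\end{itemize}
\end{lemma}

\begin{proof}
A rational section of weight $j$ has the form $u^j\sigma\otimes(u\partial_u)^m$, where $\sigma$ is a rational section of $-mK_{\PP^1}$. Its divisor has multiplicity $l_i(\ord_z\sigma-m)+k_ij+m$ along $F_i$. Its pull-back has multiplicity $ma_\mp\pm j$ along $E_\mp$. This gives (a).

The same formulas show that the center of $E_\pm$ has weight $\pm a_\pm$, and that the weight of $F_i\cap F_{i+1}$ is the point where the two linear functions agree. The degree $-K_S\cdot F_i>0$ is the increase of the weight along $F_i$, divided by $l_i$. This gives (b).

By adjunction and \eqref{eq:selfint}, $h(\pm a_\pm)$ is the degree of the pull-back of $-K_S$ on $E_\pm$. Together with (a), this gives (c).
\end{proof}

Conversely, invariant curves generate the cone of curves. So a klt surface given by such data is del Pezzo provided that the weights increase along each fiber, and $h(\pm1)>0$ whenever $E_\pm\subset S$.

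\begin{definition}
Let $m_z=\max_il_i$, and call the fiber over $z$ \emph{multiple} if $m_z>1$. Since $\psi_z(0)=1/m_z$, we have
\[
\chi:=h(0)=2-\sum_z\Big(1-\frac1{m_z}\Big)>0.
\]
Hence there are at most three multiple fibers. We call $S$ \emph{platonic} if there are three. Their multiplicities $(m_1,m_2,m_3)$ are then $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and $\chi=\frac1m,\frac16,\frac1{12},\frac1{30}$ respectively.
\end{definition}

\section{Special Valuations in a Dual Complex}

In this section we prove Theorem~\ref{main:dual}. Smoothability is not needed.

\medskip
\noindent\textbf{Set-up.} Let $\Delta$ be a $\QQ$-complement of a del Pezzo surface $X$. A \emph{model} is a dlt modification $f\colon(Y,\Delta_Y)\to(X,\Delta)$ on which two components of $\lfloor\Delta_Y\rfloor$ meet at most once. Blowing up a node of $\lfloor\Delta_Y\rfloor$ gives another model. The surface $Y$ is of Fano type, and $\supp\Delta_Y=f^{-1}(\supp\Delta)$ is connected.

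Let $v\in\QM(X,\Delta)$. If $v=\ord_E$, we only use models containing $E$, and put $E_v=E$. If $v$ has rational rank two, let $E_v$ be the sum of the two components of $\lfloor\Delta_Y\rfloor$ through its center.

\subsection{A numerical criterion}
Call a connected reduced curve $Z\subset Y$ \emph{positive} if its intersection matrix is not negative semi-definite. The Perron--Frobenius theorem has two consequences. A positive $Z$ is the support of an effective divisor with positive degree on every component of $Z$. Also, if $Z$ is not negative definite, then every connected curve strictly containing it is positive.

\begin{proposition}\label{prop:criterion}
Consider the following condition on a model $Y$.
\begin{itemize}
\item[$(*)$] $\supp(\Delta_Y-E_v)$ has a positive connected component $Z$ which contains $\lfloor\Delta_Y\rfloor-E_v$ and meets every component of $E_v$.
\end{itemize}
Then the following statements hold.
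\begin{itemize}
\item[(a)] If $(*)$ holds on some model, then $v$ is special.
\item[(b)] If $A(v)<T(v)$, then $\supp(\Delta_Y-E_v)$ has a positive connected component on some model, and on every model if $v$ is divisorial.
\item[(c)] If $v$ is divisorial and special, then $(*)$ holds on every model.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By the Hodge index theorem, the irreducible curves disjoint from $Z$ are finite in number and have negative definite intersection matrix.

Suppose that $v$ has rank two, and blow up its center. Condition $(*)$ persists, with a component $Z'\supseteq Z$. A curve disjoint from $Z'$ is the strict transform of a curve disjoint from $Z$. Since the weights of $v$ are rationally independent, the strict transform of any given curve misses the center after finitely many such blow-ups. We may therefore assume that no curve disjoint from $Z$ contains the center of $v$. For divisorial $v$ this is automatic.

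Choose an effective $B$ with support $Z$ and positive degree on each component of $Z$. It is nef and big, and it has degree zero exactly on the curves disjoint from $Z$. So $B-F$ is ample for some effective $\QQ$-divisor $F$ supported on those curves. The support of $F$ contains no lc center of $(Y,\Delta_Y)$. Put $\Gamma=\Delta_Y-\delta(B-F)$ for a small $\delta>0$. Then $(Y,\Gamma)$ is dlt, $\lfloor\Gamma\rfloor=E_v$, and $-(K_Y+\Gamma)$ is ample. Theorem~\ref{thm:known}(a) applies.

(b) Choose $0\leq D\sim_\QQ-K_X$ with $v(D)>A(v)$. In rank two, blow up the center of $v$ until the components $E_i$ of $E_v$ satisfy the same inequality. The effective divisor $f^*\Delta-\sum A(E_i)E_i$ has support $\supp(\Delta_Y-E_v)$. For a small $\epsilon>0$, it is $\QQ$-linearly equivalent to
\[
f^*D-\sum A(E_i)E_i\geq\epsilon f^*D.
\]
It is therefore big, so its support is not negative semi-definite.

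(c) Let $v=\ord_E$. By Lemma~\ref{lem:basic} and (b) there is a positive component $Z$. It meets $E$, because $\supp\Delta_Y$ is connected. Any other connected component $Z_0$ is negative definite by the Hodge index theorem.

Let $\Delta'$ be a $\QQ$-complement whose only lc place is $E$. The divisor $f^*\Delta'-f^*\Delta$ is numerically trivial. Its coefficient is non-negative along every curve which meets $Z_0$ without lying in it. By negative definiteness, its coefficients along $Z_0$ are non-negative as well. A component of $\lfloor\Delta_Y\rfloor$ inside $Z_0$ would thus be a second lc place of $(X,\Delta')$, so there is none.
\end{proof}

\subsection{Proof of Theorem~\ref{main:dual}}\label{sec:proofdual}
A one-dimensional dual complex of a log Calabi--Yau pair is connected \cite{KX16}. By adjunction, a component of $\lfloor\Delta_Y\rfloor$ meets at most two others. If it meets two, then it lies in the smooth locus of $Y$ and meets no further component of $\Delta_Y$. So $\lfloor\Delta_Y\rfloor$ is a chain or a cycle.

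In the second case, $\Delta_Y=C_1+\dots+C_k$ is the cycle itself. Extend the indices periodically. As in \cite{GHK15}, define $r_j\in\ZZ^2$ and $M\in\mathrm{SL}_2(\ZZ)$ by
\[
r_0=(1,0),\quad r_1=(0,1),\quad r_{j-1}+r_{j+1}=-(C_j^2)\,r_j,\quad Mr_j=r_{j+k}.
\]
If $v$ has weights $(a,b)$ along $C_j,C_{j+1}$, put $r(v)=ar_j+br_{j+1}$. Let $\theta(v)$ be the total angle swept from $r(v)$ through $r_{j+1},\dots,r_{j+k}$ to $Mr(v)$. The condition $\theta(v)>\pi$ is invariant under $\mathrm{SL}_2(\RR)$, and blowing up a node only inserts the vectors $r_j+r_{j+1}$ belonging to it. So this condition does not depend on the choices.

\begin{proof}[Proof of Theorem~\ref{main:dual}]
(a) For $2\leq j-i\leq k$, the negative of the intersection matrix of the chain $C_{i+1},\dots,C_{j-1}$ has determinant $\det(r_i,r_j)$, because both satisfy the same recursion. By Sylvester's criterion, this chain is positive if and only if the angle swept from $r_i$ to $r_j$ exceeds $\pi$.

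The curve $\Delta_Y-E_v$ is such a chain, and it meets each component of $E_v$. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:criterion}, the following are therefore equivalent: $v$ is special; $A(v)<T(v)$; this chain is positive on some model. For divisorial $v$, the angle of the chain is $\theta(v)$. In rank two, it increases to $\theta(v)$ as we blow up the center of $v$. This proves the equivalences.

Suppose that some $w$ is not special. The rest of the circle is parametrized by the open sector $\Sigma$ from $r(w)$ to $Mr(w)$. Both $\Sigma$ and $M\Sigma$ have angle at most $\pi$, so $0<\theta(v)<2\pi$ on $\Sigma$. Hence $v$ is special exactly when the quadratic form $q(r)=\det(r,Mr)$ is negative at $r(v)$. Now $q(r(w))=q(Mr(w))\geq0$. Thus $\{q<0\}\subset\PP^1(\RR)$ is empty or an open arc avoiding the ends of $\Sigma$. The special locus is this arc or is empty.

(b) Let $G_1,\dots,G_n$ be the chain $\lfloor\Delta_Y\rfloor$. The fractional part $\{\Delta_Y\}$ meets it only along $G_1$ and $G_n$. The following two cases are unaffected by blowing up nodes.

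\noindent\textbf{Case 1:} No connected component of $\supp\{\Delta_Y\}$ meets both $G_1$ and $G_n$.

If $E$ is a divisor in the interior of the interval, then $G_1$ and $G_n$ lie in different connected components of $\supp(\Delta_Y-E)$. So $E$ is not special, by Proposition~\ref{prop:criterion}(c). By Theorem~\ref{thm:known}(c), no point of rank two is special either.

\noindent\textbf{Case 2:} A connected component $\Theta$ of $\supp\{\Delta_Y\}$ meets both.

Suppose that $\Theta$ is negative definite. It can then be contracted, since $Y$ is of Fano type. The non-klt locus of $(Y,\Delta_Y)$ meets $\Theta$ in a finite set with at least two points. This contradicts the connectedness theorem \cite[Theorem 5.48]{KM98}. So $\Theta$ is not negative definite, and both $\Theta\cup G_1$ and $\Theta\cup G_n$ are positive.

Let $v$ be any point of the interval. In rank two, blow up until $E_v$ contains neither $G_1$ nor $G_n$. The component of $\supp(\Delta_Y-E_v)$ containing $\Theta$ then satisfies $(*)$, so $v$ is special.
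\end{proof}

\begin{corollary}\label{cor:one}
An lc place $v$ of a $1$-complement of a del Pezzo surface is special if and only if $A(v)<T(v)$.
\end{corollary}

\begin{proof}
Here $\Delta_Y$ is reduced and connected, and $K_Y+\Delta_Y\sim0$. By adjunction, $\Delta_Y$ is a cycle or a smooth curve of genus one. The first case is Theorem~\ref{main:dual}(a). In the second, both conditions fail by Proposition~\ref{prop:criterion}(b) and Lemma~\ref{lem:basic}.
\end{proof}

\section{Sporadic Valuations}

\subsection{Multiple fibers and complements}
We first translate sporadicity into a property of the central fiber.

\begin{proposition}\label{prop:dichotomy}
Let $X$ be a del Pezzo surface.
\begin{itemize}
\item[(a)] A special divisor $E$ is sporadic if and only if $X_E$ is platonic.
\item[(b)] A sporadic divisor $E$ computes $\lct(X,D)$ for every effective $D\sim_\QQ-K_X$ with $\ord_E(D)\geq A(E)$.
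\item[(c)] A special valuation of rational rank two is not sporadic.
\end{itemize}
\end{proposition}

\begin{proof}
Let $S=X_E$. By Lemma~\ref{lem:Gm}(a), a non-zero section of $-mK_S$ of weight zero has the form $s_0=\sigma\otimes(u\partial_u)^m$, where $G=\frac1m\ddiv\sigma$ satisfies
\begin{equation}\label{eq:G}
\deg G=2,\qquad G\geq\sum_z\Big(1-\frac1{m_z}\Big)z.
\end{equation}
The pair $(S,\frac1m\ddiv s_0)$ is crepant birational to $(\PP^1,G)\times(\PP^1,0+\infty)$. It is therefore lc if all coefficients of $G$ are at most one. By \eqref{eq:weights}, the sections $s_0$ are exactly the limits of the sections $s$ on $X$ with $\ord_E(s)=mA(E)$. If the limit pair is lc, then $(X,\frac1m\ddiv s)$ is lc by inversion of adjunction, and $E$ is an lc place of it.

(a) If $S$ is not platonic, take $m=1$ and $G=z_1+z_2$, with distinct points $z_1,z_2$ accounting for all multiple fibers. A lift of $s_0$ gives the required $1$-complement. If $S$ is platonic, no integral $G$ satisfies \eqref{eq:G}. So no $C\in|-K_X|$ has $\ord_E(C)=A(E)$.

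(b) When $S$ is platonic, \eqref{eq:G} bounds each coefficient of $G$ by $2-\frac12-\frac12=1$. Put $c=A(E)/\ord_E(D)\leq1$, and choose $0\leq D'\sim_\QQ-K_X$ with $\ord_E(D')=0$. Then $(X,cD+(1-c)D')$ is lc. Hence $(X,cD)$ is lc, with $E$ as an lc place.

(c) Let $v$ be special of rank two. The grading by its value group makes $X_v$ a toric surface. The residue field of $v$ is $\CC$, so $H^0(X,-K_X)$ has a basis $s_i$ with distinct values $v(s_i)$. Choose a model on which $v$ is monomial in coordinates $y_1,y_2$. After blowing up its center repeatedly, we may write
\[
s_i=(\text{unit})\cdot y^{\beta_i}\cdot y_1\partial_{y_1}\wedge y_2\partial_{y_2}
\]
with distinct $\beta_i\in\ZZ^2$.

Take a divisorial monomial valuation $w$ close to $v$. Then $X_w\cong X_v$, and the numbers $w(y^{\beta_i})$ have the same order and the same signs as the numbers $v(y^{\beta_i})$. The $\GG_m$ acting on $X_w$ lies in a maximal torus of $\operatorname{Aut}(X_w)$, which has dimension two. This torus acts non-trivially on $\PP^1$ and fixes the points under multiple fibers. So $X_w$ is not platonic.

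By (a), $w$ is an lc place of a $1$-complement $C=\ddiv(\sum c_is_i)$. We have
\[
0=w(C)-A(w)=\min_{c_i\neq0}w(y^{\beta_i}).
\]
The corresponding minimum for $v$ is then zero too. Thus $v$ is an lc place of $(X,C)$.
\end{proof}

\subsection{Integrality of the volume of a half}

\begin{proposition}\label{prop:key}
Let $S$ be a platonic del Pezzo surface with T-singularities. After inverting the action if necessary, we have $a_-=1$ and
\[
h(\lambda)=\chi\cdot(1+\lambda)\quad\text{for }-1\leq\lambda\leq0.
\]
\end{proposition}

\begin{proof}
We use two observations, each immediate from the list of triples. Let $b_i\in\frac1{m_i}\ZZ$ for $i=1,2,3$.
\begin{itemize}
\item[(i)] If $b_i\notin\ZZ$ whenever $m_i=2$, then $b_1+b_2+b_3+\ZZ\subset\chi\ZZ$.
\item[(ii)] If each $b_i$ has denominator exactly $m_i$, then $b_1+b_2+b_3\notin\ZZ$.
\end{itemize}

\noindent\textit{Step 1.} We bound the volume of one half from above.

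Each one-sided slope of $\psi_z$ at $0$ is a fraction with denominator exactly $m_z$. By (i) and (ii), both one-sided slopes of $h$ at $0$ are non-zero multiples of $\chi$. Since $h$ is concave, we may invert the action so that $h'(0^-)\geq\chi$. Then $0\leq h(\lambda)\leq\chi(1+\lambda)$ on $[-a_-,0]$, and so
\[
0<V:=2\int_{-a_-}^0h\leq\chi.
\]
Equality holds only if the proposition does. It is therefore enough to prove that $V\in\chi\ZZ$.

\medskip
\noindent\textit{Step 2.} We express $V$ as a self-intersection number.

In each fiber of $\hat S$, contract the components whose interval in Lemma~\ref{lem:Gm}(b) lies in $[0,a_+]$. They form a proper final segment of the chain, so this is locally a toric contraction. Contract $E_-$ as well if it is exceptional over $S$. We obtain a complete surface $Z$ with quotient singularities, which is therefore projective. Let $N\subset Z$ be the image of $E_+$.

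The complement $Z\setminus N$ is an open subset of $S$, so it has T-singularities. Over $z$, the last remaining ray has the form $(m_z,k)$. Thus $(Z,N)$ is plt, and $N$ contains exactly three singular points, which are cyclic of orders $m_1,m_2,m_3$.

Put $P=-(K_Z+N)$. Then $P\cdot N=\chi$. The weight of $P$ is zero along $N$, and off $N$ the divisor $P$ agrees with $-K_S$. As in Lemma~\ref{lem:Gm}(b), it follows that $P$ has positive degree on every invariant curve, so $P$ is nef. The computation in Lemma~\ref{lem:Gm}(a) gives
\[
H^0(Z,mP)=\bigoplus_{j\leq0}H^0(S,-mK_S)_j,
\]
because the contracted curves do not affect $\psi_z$ on $[-a_-,0]$. Hence $P^2=V$.

\medskip
\noindent\textit{Step 3.} We compute $P^2$ modulo $\ZZ$.

On the minimal resolution $\tilde Z$, write the pull-back of $K_Z+N$ as $K_{\tilde Z}+\tilde N+\sum_pB_p$, where $B_p$ lies over the singular point $p$. Then
\[
P^2=(K_{\tilde Z}+\tilde N)^2+\sum_p(K_{\tilde Z}+\tilde N)\cdot B_p.
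\]
The first term is an integer. For $p\notin N$, the summand is $-B_p^2$, which is an integer by (T2). For the point of order $m_i$ on $N$, the divisor $m_iB_p$ is integral, so the summand lies in $\frac1{m_i}\ZZ$. If $m_i=2$, then $B_p$ is half of a $(-2)$-curve meeting $\tilde N$ once, and the summand is $\frac12$. By (i), $V=P^2\in\chi\ZZ$.
\end{proof}

\subsection{Classification of platonic surfaces}

\begin{proposition}\label{prop:list}
The platonic del Pezzo surfaces with T-singularities are exactly those in Table~\ref{tab:all}. With the orientation of Proposition~\ref{prop:key}, we have $a_-=1$ and $a_+=\tau$. The part of $H^0(S,-K_S)$ of weight at most zero is one-dimensional of weight $-1$, and the part of positive weight is non-zero.
\end{proposition}

\begin{proof}
\noindent\textit{Step 1.} We normalize the first ray of each fiber.

Since $h$ is linear on $[-1,0]$, so is every $\psi_z$. Thus all corners have weight at least zero, and the first ray over $z$ has the form $(m_z,k_z)$, with $\sum k_z/m_z=\chi$. Let $z_1,z_2,z_3$ lie under the multiple fibers. Then $\sum_i(k_{z_i}-1)/m_i\in\ZZ$. As $k_{z_i}$ is prime to $m_i$, the list of triples shows that $k_{z_i}\equiv1\pmod{m_i}$.

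Fix a general point $z_0$. After changing $u$, the first ray is $(m_i,1)$ over $z_i$ for $i=1,2,3$, it is $(1,-1)$ over $z_0$, and it is $(1,0)$ elsewhere. The curve $E_-\subset\hat S$ has square $-\chi$ and passes through points of type $\sA_{m_i-1}$. It becomes a $(-2)$-curve on the minimal resolution. Its image in $S$ is therefore a Du Val point, of type $\sD_{m+2}$, $\sE_6$, $\sE_7$ or $\sE_8$ according to the triple.

In Lemma~\ref{lem:Gm}(a) with $m=1$, the divisor for $\lambda=-1$ is integral of degree zero, and the round-down for $\lambda=0$ has degree $-1$. Since $h^0(-K_S)\geq2$, the assertions about sections follow. In particular, setting $\tau=a_+$, we get
\begin{equation}\label{eq:h1}
\tau\geq1,\qquad h(1)\geq0.
\end{equation}

\noindent\textit{Step 2.} We determine the possible corners.

By (T1), consecutive rays in a fiber satisfy
\[
(l',k')=(l,k)-en(a,b),\qquad n=lb-ka>0,
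\]
where $(a,b)$ is primitive and $e\geq1$. The corner has order $en^2$, index $n$ and weight $a/n$. Hence $a\geq0$.

Suppose that a corner has weight zero. Then $(a,b)=(0,1)$ and $n=l$, and the slope of $h$ drops by at least $e$ at zero. Thus $h(1)\leq2\chi-e$. By \eqref{eq:h1}, we get $\chi=\frac12$, $e=1$, $\tau=1$ and $h=\frac12(1-|\lambda|)$, and there is no other corner. So $d=1$, and Step 1 shows that both ends are of type $\sD_4$. If the corner lies on a non-multiple fiber, it is a smooth point, and we obtain the family $2\sD_4$. Otherwise we obtain $2\sD_4+\sK_1$.

From now on, all corners have $a\geq1$. Since $l'=l-ena\geq1$, a ray with $l=1$ is the last one in its fiber. So corners occur only over $z_1,z_2,z_3$, and
\[
h(\lambda)=\psi_{z_1}(\lambda)+\psi_{z_2}(\lambda)+\psi_{z_3}(\lambda)-1-\lambda.
\]
At the first corner over $z_i$ we have $(l,k)=(m_i,1)$, so
\[
m_ib=a+n\leq an+1\leq ean+1\leq m_i.
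\]
All these inequalities are equalities. Hence $b=e=l'=1$, and either $a=1$ or $n=1$. In particular, each fiber has at most one corner.

Suppose that $a=1$ and $n=m_i-1\geq2$. Then $(l',k')=(1,2-m_i)$ and $\psi_{z_i}(1)=3-m_i$. The other two fibers have $\psi_{z_j}(1)\leq2/m_j$. By \eqref{eq:h1}, the triple is $(2,2,3)$, and $h(1)=0$. So $\tau=1$, and the corner is of type $\sK_1$. A corner on a fiber of multiplicity two would have weight $1=\tau$, so there is none. On the minimal resolution of $\hat S$, the curve $E_+$ is a $(-2)$-curve meeting two exceptional $(-2)$-curves. This gives $\sD_5+\sA_3+\sK_1$, with $d=1$.

In the remaining cases every corner has $n=1$. It is then a smooth point of weight $m_i-1$, the next ray is $(1,0)$, and $\psi_{z_i}=\min\{(1+\lambda)/m_i,1\}$. Let $J\subseteq\{1,2,3\}$ index the fibers with a corner. Then
\begin{equation}\label{eq:J}
m_j<1+\tau\quad\text{for }j\in J.
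\end{equation}

\noindent\textit{Step 3.} We determine the positive end.

The singular points of $\hat S$ on $E_+$ are of type $\frac1{m_i}(1,1)$, for $i\notin J$. If $E_+\subset S$, then $\tau=1$ and $J=\varnothing$. By (T1), each $m_i$ is $2$ or $4$. Since $d=4\chi$, this gives $\sD_4+3\sA_1$ with $d=2$, and $\sD_6+2\sA_1+\sK_1$ with $d=1$.

Otherwise $E_+$ is contracted to a point $p$, and $h(\tau)=0$. Then $J\neq\varnothing$, and Lemma~\ref{lem:Gm}(c) gives
\[
(1+\tau)\Big(1-\sum_{i\notin J}\frac1{m_i}\Big)=|J|,\qquad d=|J|(1+\tau)-\sum_{j\in J}m_j.
\]
On the minimal resolution of $\hat S$, the curve $E_+$ is a $(-1)$-curve by \eqref{eq:selfint}. Contracting it, we see that $p$ is resolved by a chain with self-intersection numbers $1-m_i$, for $i\notin J$.

We now ask when $p$ is a T-singularity. If the only multiplicity outside $J$ is $m$, then $p$ is of type $\frac1{m-1}(1,1)$, so $m=2,3,5$. If the multiplicities outside $J$ are $(2,m)$, then $m\geq3$ and $p$ is of type $\frac1{m-2}(1,1)$, so $m=3,4,6$. The pairs $(3,3)$, $(3,4)$ and $(3,5)$ give $\sA_2$, $\frac15(1,3)$ and $\frac17(1,4)$, and only the first is a T-singularity. Together with \eqref{eq:J}, this leaves the following fourteen cases.
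\[
\begin{array}{c|c|c|c|c|c}
(m_i)_{i\notin J}&p&\tau&(m_j)_{j\in J}&\text{negative end}&d\\ \hline
\text{none}&\text{smooth}&2&(2,2,2)&\sD_4&3\\
2&\text{smooth}&3&(2,2),(2,3),(3,3)&\sD_4,\sD_5,\sE_6&4,3,2\\
3&\sA_1&2&(2,2)&\sD_5&2\\
5&\sK_1&3/2&(2,2)&\sD_7&1\\
(2,3)&\text{smooth}&5&2,3,4,5&\sD_5,\sE_6,\sE_7,\sE_8&4,3,2,1\\
(2,4)&\sA_1&3&2,3&\sD_6,\sE_7&2,1\\
(2,6)&\sK_1&2&2&\sD_8&1\\
(3,3)&\sA_2&2&2&\sE_6&1
\end{array}
\]

With the five cases found before, these are the entries of Table~\ref{tab:all}. Each set of data satisfies the ampleness conditions stated after Lemma~\ref{lem:Gm}, so each occurs. The point $z_0$ can be moved by changing $u$. The only remaining parameter is therefore the position of the reducible fiber in the case $2\sD_4$.
\end{proof}

\subsection{Proof of Theorems~\ref{main:smooth} and \ref{main:T}}

\begin{proof}[Proof of Theorem~\ref{main:T}]
If (a) holds, then $v$ is special by Corollary~\ref{cor:one}. Suppose that (b) holds, with $c=\lct(X,C)<1$. Let $f\colon Y\to X$ extract $E$, and write $f^*(K_X+cC)=K_Y+E+B$. For small $\epsilon>0$, the pair $(Y,E+(1-\epsilon)B)$ is plt. Moreover,
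\[
-(K_Y+E+(1-\epsilon)B)\sim_\QQ(1-\epsilon)(1-c)f^*(-K_X)-\epsilon(K_Y+E)
\]
is ample, since $-(K_Y+E)$ is $f$-ample. So $E$ is special by Theorem~\ref{thm:known}(a).

Conversely, let $v$ be special. If it is not sporadic, then (a) holds by Lemma~\ref{lem:basic}. If it is sporadic, then $v=\ord_E$ and $X_E$ is platonic, by Proposition~\ref{prop:dichotomy}. The surface $X_E$ has T-singularities by Section~\ref{sec:T}, so Proposition~\ref{prop:list} places it in Table~\ref{tab:all}. By \eqref{eq:weights}, its interval of weights is $[-A(E),T(E)-A(E)]$. This gives the assertion about $\tau$.

For either orientation, Proposition~\ref{prop:list} provides an anti-canonical section of positive weight. It lifts to a curve $C\in|-K_X|$ with $\ord_E(C)>A(E)$. Then (b) follows from Proposition~\ref{prop:dichotomy}(b) and Lemma~\ref{lem:basic}.

Finally, if $S$ is in Table~\ref{tab:all}, then $E_-$ is special over $S$ and degenerates $S$ to itself. It is sporadic by Proposition~\ref{prop:dichotomy}(a).
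\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:smooth}]
A $1$-complement of $X$ is smooth or nodal, and a smooth one is not special. So by \cite[Theorem 1.3]{Pen25}, the valuations in (a) are exactly the special valuations which are not sporadic. It remains to identify the sporadic ones.

\medskip
\noindent\textit{Step 1.} We attach an anti-canonical curve to a sporadic divisor $E$.

Put $A=A(E)$, and apply Proposition~\ref{prop:key} to $X_E$. If no inversion is needed, then $A=1$ and $h(-1)=0$. As $X$ is smooth, $A=1$ means that $E\subset X$. But then \eqref{eq:weights} gives $h(-1)=-K_X\cdot E>0$, a contradiction. Hence $a_+=1$ and $h(\lambda)=\chi(1-\lambda)$ on $[0,1]$. If $f\colon Y\to X$ extracts $E$, we get
\begin{equation}\label{eq:vol}
\vol(f^*(-K_X)-AE)=\chi\in(0,\tfrac12].
\end{equation}
By Proposition~\ref{prop:list}, there is exactly one $C\in|-K_X|$ with $\ord_E(C)\geq A$, and it has $\ord_E(C)=A+1$. By Proposition~\ref{prop:dichotomy}(b), $E$ computes $\lct(X,C)=A/(A+1)$.

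\medskip
\noindent\textit{Step 2.} We show that $C$ is in Table~\ref{tab:smooth}.

On a smooth del Pezzo surface, the negative part of a big integral divisor is an integral combination of disjoint $(-1)$-curves. Its volume is thus an integer. By \eqref{eq:vol}, $E$ does not lie on $X$. So $A\geq2$ and $\lct(X,C)\geq\frac23$, which forces $C$ to be reduced.

The curve $C$ is connected of arithmetic genus one. If it is reducible, adjunction shows that each component is smooth and rational, and meets the rest with intersection number two. Since $C$ is not lc, it is a cuspidal curve, two simply tangent curves, or three curves through a point. Let $x$ be its singular point. In each case the threshold is computed by a unique divisor. It is the weighted blow-up at $x$ with weights $(2,3)$, $(1,2)$ or $(1,1)$, and $A=5,3,2$ respectively.

The ideal $\{\ord_E\geq A\}$ has colength $4,4,3$ respectively. Since $h^0(-K_X)=d+1$ and $C$ is unique, we get $d\leq4$, $d\leq4$ and $d\leq3$. In the last case, $C$ must consist of three lines. In the second case, suppose that $C=C_1+C_2$ with $-K_X\cdot C_1=3$. Then $h^0(C_1)=3$, so another curve $C_1'\in|C_1|$ passes through $x$. Now $\ord_E(C_1'+C_2)\geq3$ contradicts the uniqueness of $C$. So both components have degree at most two.

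\medskip
\noindent\textit{Step 3.} We prove the converse and identify $X_E$.

Let $C$ and $E$ be as in Table~\ref{tab:smooth}. Then $E$ is special by Theorem~\ref{main:T}(b). We have $f^*C-AE=C_Y+E$, where $C_Y$ is the strict transform. The components $\Gamma$ of $C_Y$ are disjoint, and satisfy $\Gamma\cdot E=1$ and $\Gamma^2\leq-2$. Hence $(C_Y+E)\cdot\Gamma<0$. Every anti-canonical curve with $\ord_E\geq A$ therefore contains $C$, and so equals $C$. Thus $E$ is sporadic.

By Step 1, $X_E$ is an entry of Table~\ref{tab:all} with $\tau=A$. The pair $(d,\tau)$ determines this entry, except when $(d,\tau)=(2,3)$. In that case $C_Y$ consists of two $(-3)$-curves, and the positive part of $C_Y+E$ is $E+\frac13C_Y$. Its square is $\frac16$. By \eqref{eq:vol}, $\chi=\frac16$, so the entry is $\sE_6$ and not $\sD_6+\sA_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The case $d\geq5$ is immediate. Let $d\leq3$, and let $C$ be a nodal anti-canonical curve with $k\leq d$ components. Contracting a $(-1)$-curve in $C$ preserves $d+k$. Peng's list is empty if $d+k\leq5$. The only other case is a triangle of lines on a cubic. It contracts to two nef curves in degree four, for which the list is also empty.

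In degree at most three, anti-canonical curves are reduced. Those which are not lc therefore all appear in Table~\ref{tab:smooth}. Each determines $E$, and $E$ determines it by Step 1 above.
\end{proof}

\subsection{Proof of Theorem~\ref{main:fibers}}
The argument uses Pinkham's idea of deformations of negative weight \cite{Pin74}.

\begin{proof}
By Section~\ref{sec:T}, we may assume that $S$ has T-singularities. Let $p$ be a singular point of weight $\lambda$, and write its germ as $\CC^2/G$. A finite cover of $\GG_m$ acts linearly on $\CC^2$ and commutes with $G$. The weights of the two coordinates add up to $-\lambda$.

If $G$ is cyclic, we diagonalize both actions. The versal $\QQ$-Gorenstein deformation is
\[
\Big(xy=z^{en}+\sum_{i<e}t_iz^{in}\Big)\Big/\mu_n,
\]
where $z$ is the product of the coordinates. So $t_i$ has weight $-(e-i)n\lambda$. If $G$ is not cyclic, the cover of $\GG_m$ acts by scalars, and $p$ is of type $\sD$ or $\sE$. The deformation parameters of such a point have weights of the same sign as the coordinates. In both cases, the weight of every parameter is a positive multiple of $-\lambda$.

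Suppose that $S=X_E$. By equivariant versality \cite{Pin74,Rim80}, applied to the index one cover, the test configuration is formally induced at $p$ by an equivariant map to the versal base. The coordinate of $\AA^1$ has weight $-1$, so this map is constant if $\lambda\leq0$. In that case $X$ is singular. This proves necessity.

Conversely, suppose that all singular points have positive weight. The action on $S$ induces an action on $\mathcal H$ fixing $[S]$. By (T3), $\mathcal H$ is smooth at $[S]$, and its tangent space surjects equivariantly onto that of the product of the local deformation spaces. Let $\mathcal H'$ be the Bia{\l}ynicki-Birula cell of $[S]$ whose coordinates have negative weights \cite{BB73}. It is smooth, and its tangent space still surjects, because all the local parameters have negative weight. So $\mathcal H'$ contains a smooth surface $X$.

The orbit map of $[X]$ extends to an equivariant map $\AA^1\to\mathcal H$. This gives a special test configuration of $X$ with central fiber $S$. Since the action on $S$ is faithful, it is the test configuration of a divisor $E$.
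\end{proof}

\section{Examples}

The first example shows that the connectedness in \cite[Theorem 1.4(a)]{Pen25} and the criterion in Corollary~\ref{cor:one} both fail for general $\QQ$-complements.

\begin{example}\label{ex:quartic}
Write a smooth quartic del Pezzo surface as
\[
X=\Big(\sum x_i^2=\sum c_ix_i^2=0\Big)\subset\PP^4,
\]
and let $x\in X$ satisfy $x_0=x_1=0$. Then $x_0,x_1$ are local coordinates at $x$ in the chart $x_4=1$. For $j=0,1$, the quadric $\sum(c_i-c_j)x_i^2=0$ has rank four. Its tangent hyperplane at $x$ cuts out on $X$ a union $C_j$ of two plane conics through $x$.

The tangent cones of $C_0$ and $C_1$ are $x_1^2=0$ and $x_0^2=0$. A line of $X$ through $x$ would lie in both curves, so there is none. Hence each $C_j$ consists of two smooth tangent conics. Since $C_0\cdot C_1=4$, the two curves meet only at $x$.

Let $\Delta=\frac12(C_0+C_1)$. Blowing up $x$ and then the two tangent directions gives a log resolution on which all three exceptional curves have coefficient one. So $\DD(X,\Delta)$ is the interval of monomial valuations $v_t$ with weights $(1,t)$, for $\frac12\leq t\leq2$.

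The endpoints are special by Theorem~\ref{main:smooth}(b). The strict transforms of the four conics are disjoint, and each meets only one end of the chain. This is Case 1 in the proof of Theorem~\ref{main:dual}(b). Therefore
\[
\DD^{KV}(X,\Delta)=\{v_{1/2},v_2\}.
\]
On the other hand, $T(v_t)\geq\max\{2t,2\}>1+t=A(v_t)$ for every $t\neq1$ in the interval.
\end{example}

The second example shows that Theorem~\ref{main:T} needs smoothability.

\begin{example}\label{ex:sharp}
In Section~\ref{sec:Gm}, take three fibers with rays $(2,1),(2,-1)$, and give every other fiber the ray $(1,0)$. Each of $E_\pm$ has square $-\frac32$ and contains three $\sA_1$ points. Contracting both gives a klt surface $S$ with $a_\pm=\frac13$ and $h(\lambda)=\frac12-\frac32|\lambda|$. It is a del Pezzo surface of degree $\frac13$, and $E_\pm$ are special over it. By Lemma~\ref{lem:Gm}(a), $|-K_S|$ is empty.
\end{example}

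\end{document}
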